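\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the van der Corput property\\ for sums of two squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S_N$ consist of the positive integers up to $N$ that are sums of two
squares. Fan and Lott constructed a probability measure on $S_N$ whose Fourier
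transform has real part at least $-C_\eps N^{-1/8+\eps}$ everywhere. We give a
short proof of their theorem that needs no minor-arc estimate and improves the
exponent $1/8$ to $1/6$. It follows that a set $A\subseteq[N]$ with no
difference in $S_N$ has $|A|\ll_\eps N^{5/6+\eps}$.
\end{abstract}

\tableofcontents

\section{Introduction}

For a positive integer $N$, write
\[
  S_N=\{x^2+y^2:x,y\in\Z\}\cap[1,N].
\]
Fan and Lott \cite[Theorem 1.1]{FLa} proved the following theorem with $1/8$ in
place of $1/6$. The purpose of this paper is to give a simpler proof, which
also yields the better exponent.

\begin{theorem}[Power-saving van der Corput property]
\label{thm:main}
Let $\eps>0$. For each $N\ge1$ one can choose nonnegative numbers $c_d$
$(d\in S_N)$, with sum $1$, such that
\[
  \Re\sum_{d\in S_N}c_d\,e(d\theta)\ge -C_\eps N^{-1/6+\eps}
  \qquad(\theta\in\R/\Z),
\]
where $C_\eps$ depends only on $\eps$.
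\end{theorem}

The exponent $7/8$ in their combinatorial application improves accordingly.

\begin{corollary}[S\'ark\"ozy-type theorem]
\label{cor:sarkozy}
If no two elements of $A\subseteq\{1,\dots,N\}$ differ by an element of $S_N$,
then $|A|\ll_\eps N^{5/6+\eps}$ for every $\eps>0$.
\end{corollary}

Before \cite{FLa}, the best bound for such sets was
$N\exp(-c\sqrt{\log N})$. It is due to Rice \cite{Rice}, and it also follows
from the theorem of Green and Sawhney \cite{GS} on square differences. In the
other direction, Younis \cite{Younis} gave examples of size $\gg N^{1/2}$.
A recent preprint \cite{OAI} claims a bound $O(N^{1-c})$ for sets with no square
difference. Theorem \ref{thm:main}, however, cannot be obtained from squares
alone: Fan and Lott \cite{FLb} have shown that its analogue for squares admits
no power saving, even with signed coefficients.

The passage from positive exponential sums to difference sets is due to Kamae
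and Mend\`es France \cite{KMF} and Ruzsa \cite{Ruzsa}; see also \cite{Mon}.
Green \cite{Green} used it to obtain a power saving for shifted primes. The
appendix contains the few lines needed for Corollary \ref{cor:sarkozy}.

We keep two ideas from \cite{FLa}. The first is to put weights on the integers
$v^2(x^2+y^2)$. Such averaging over dilations goes back to Slijep\v{c}evi\'c
\cite{Sli} and Nin\v{c}evi\'c and Slijep\v{c}evi\'c \cite{NS}. The second is
that a complete sum and an integral which both lie in the sector
$|\arg z|\le\pi/4$ have a product with nonnegative real part. In \cite{FLa}
these two factors are produced on the major arcs by Poisson summation in three
variables, with derivative estimates for a smooth cutoff. The minor arcs then
need a separate argument, involving Cauchy's inequality, two divisor counts, a
spacing estimate and a dyadic decomposition.

We replace all of this analysis by one formula valid for every $\theta$. We take
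$x$ and $y$ much longer than $v$, give them Gaussian weights, and use two
observations.
\begin{enumerate}[label=(\roman*)]
\item For fixed $v$, the sum over $x,y$ is the square of a theta sum. Its
transformation formula has an acceptable error for \emph{every} fraction $a/q$
supplied by Dirichlet's theorem (Lemma \ref{lem:theta}).
\item The remaining sum over $v$ involves a periodic function whose period may
far exceed the range of $v$. This does no harm, because its absolute values
sum to at most $\tau(q)$ over a whole period. One inequality gives both this
bound and the sector property (Proposition \ref{prop:local}).
\end{enumerate}
The transformation formula is classical, and its use for quadratic exponential
sums goes back to Hardy and Littlewood \cite{HL}. The closest precedent for (i)
is \cite{FLb}, where a Gaussian sum over squares is likewise treated at all
frequencies by Poisson summation and Dirichlet's theorem. Beyond these two
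tools, our proof uses only Gauss's evaluation of quadratic sums, the divisor
bound and the Fej\'er kernel.

\section{Notation}

\begin{itemize}[leftmargin=*]
\item We put $[N]=\{1,\dots,N\}$ and $e(t)=e^{2\pi it}$. The number of positive
divisors of $q$ is $\tau(q)$. The divisor bound says that
$\tau(q)\ll_\eps q^\eps$ for every $\eps>0$.

\item The sector is $\Sigma=\{z\in\C:|\Im z|\le\Re z\}$. If $z,w\in\Sigma$, then
\begin{equation}\label{eq:sector}
  \Re(zw)=\Re z\,\Re w-\Im z\,\Im w\ge0.
\end{equation}

\item For $\rho\in\Q$, the normalized Gauss sum $g(\rho)$ is the mean value of
the periodic function $x\mapsto e(\rho x^2)$ on $\Z$. Thus
$g(a/q)=q^{-1}\sum_{x\bmod q}e(ax^2/q)$, whether or not $a/q$ is reduced.

\item We put $\widehat f(\xi)=\int_\R f(x)e(-x\xi)\,dx$. For $\Re s>0$, the
Gaussian $f(x)=e^{-\pi sx^2}$ has $\widehat f(\xi)=s^{-1/2}e^{-\pi\xi^2/s}$,
with the principal square root. If $h:\Z\to\C$ has period $r$, then Poisson
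summation on each residue class gives
\begin{equation}\label{eq:poisson}
  \sum_{x\in\Z}h(x)f(x)
  =\sum_{\ell\in\Z}\Bigl(\frac1r\sum_{c\bmod r}h(c)e(\ell c/r)\Bigr)
  \widehat f(\ell/r).
\end{equation}
\end{itemize}

\section{Defining the weight}

For a positive integer $H$, let
\[
  \vartheta(\alpha)=\frac1{H^2}\sum_{x\in\Z}e^{-\pi x^2/H^4}e(\alpha x^2),
  \qquad
  \cB_H(\theta)=\sum_{v=1}^H\vartheta(v^2\theta)^2.
\]
Expanding the square, we have
\[
  \cB_H(\theta)=\sum_{d\ge0}w_d\,e(d\theta),
  \qquad
  w_d=\frac1{H^4}\sum_{\substack{v\in[H],\ x,y\in\Z\\ v^2(x^2+y^2)=d}}
  e^{-\pi(x^2+y^2)/H^4}.
\]
The weights $w_d$ are nonnegative and summable, and they are supported on sums
of two squares. Their total mass is about $H$, and most of it lies on
$d\ll H^6$. In Sections \ref{sec:complete}--\ref{sec:finish} we prove the
following lower bound.

\begin{theorem}\label{thm:H}
For every positive integer $H$ and every $\theta\in\R$,
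\[
  \Re\cB_H(\theta)\ge-13\max_{q\le H^3}\tau(q).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:H}]
For $N\le3$ take $c_1=1$. Otherwise let $H=\lfloor(N/4)^{1/6}\rfloor$ and
\[
  P(\theta)=\sum_{d\in S_N}\Bigl(1-\frac dN\Bigr)w_d\,e(d\theta).
\]
Then $w_0+P$ is the convolution of $\cB_H$ with the Fej\'er kernel
$\sum_{|n|<N}(1-|n|/N)e(n\theta)$. This kernel is nonnegative and has integral
$1$, so $w_0+P$ inherits the lower bound in Theorem \ref{thm:H}. Since
$w_0=H^{-3}\le1$, the divisor bound gives $\Re P(\theta)\ge-O_\eps(N^\eps)$.

Each of the $H^5$ triples with $v\in[H]$ and $x,y\in[H^2]$ satisfies
$1\le v^2(x^2+y^2)\le2H^6\le N/2$, and so contributes at least
$\frac12e^{-2\pi}H^{-4}$ to $P(0)$. Hence $P(0)\gg H\gg N^{1/6}$, and we may
take $c_d=(1-d/N)w_d/P(0)$.
\end{proof}

\section{The complete sum}
\label{sec:complete}

Given a reduced fraction $a/q$, put
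\[
  \gamma(v)=\gamma_{a/q}(v)=g(av^2/q)^2\qquad(v\in\Z).
\]
We use Gauss's evaluation \cite[Section 1.5]{BEW} in the following form. If $p$
is a prime not dividing $a$ and $n\ge1$, then
\begin{equation}\label{eq:gauss}
  g(a/p^n)^2=
  \begin{cases}
    \pm p^{-n}, & \text{if $p$ is odd},\\
    0, & \text{if $p=2$ and $n=1$},\\
    \pm i\,2^{1-n}, & \text{if $p=2$ and $n\ge2$}.
  \end{cases}
\end{equation}
The signs will play no role. The next proposition says that the zero class
outweighs all the other classes together. It is proved by splitting according to
the power of $p$ dividing $v$, as in \cite[Section 4]{FLa}. The period $p^m$
also appears in \cite{FLb}.

\begin{proposition}[Prime powers]\label{prop:local}
Let $q=p^k$ with $k\ge1$, and let $m=\lceil k/2\rceil$. Then $\gamma$ has period
$p^m$, $\gamma(0)=1$, and
\begin{equation}\label{eq:dominance}
  \sum_{0<v<p^m}|\gamma(v)|<1.
\end{equation}
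For $0<v<p^m$, the value $\gamma(v)$ is real if $p$ is odd and lies in $i\R$ if
$p=2$.
\end{proposition}

\begin{proof}
If $p^m\mid v$, then $av^2/q$ is an integer and $\gamma(v)=1$. Otherwise
$v=p^ju$ with $0\le j<m$ and $p\nmid u$. In this case $k-2j\ge1$, and the
substitution $x\mapsto ux$ shows that
\[
  \gamma(v)=g(au^2/p^{k-2j})^2=g(a/p^{k-2j})^2.
\]
This proves the periodicity and, by \eqref{eq:gauss}, the last assertion.

Each $j<m$ accounts for $(p-1)p^{m-j-1}$ values of $v$ in
\eqref{eq:dominance}. For odd $p$ the sum is therefore
\[
  \sum_{0\le j<m}(p-1)p^{m-j-1}\cdot p^{2j-k}=p^{m-1-k}(p^m-1)<1,
\]
since $2m-1\le k$. For $p=2$ only the $j$ with $k-2j\ge2$ contribute. These are
the $j<k-m$, so the sum is
\[
  \sum_{0\le j<k-m}2^{m-j-1}\cdot2^{1+2j-k}=2^{m-k}(2^{k-m}-1)<1.\qedhere
\]
\end{proof}

\begin{corollary}[General moduli]\label{cor:complete}
For every reduced fraction $a/q$, the function $\gamma$ has a period $D$ such
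that
\[
  C_q(a):=\frac1D\sum_{v\bmod D}\gamma(v)\in\Sigma
  \qquad\text{and}\qquad
  \sum_{v\bmod D}|\gamma(v)|\le\tau(q).
\]
\end{corollary}

\begin{proof}
Write $a/q\equiv\sum_{p^k\parallel q}a_p/p^k\pmod1$ with $p\nmid a_p$. By the
Chinese remainder theorem, $\gamma=\prod_{p^k\parallel q}\gamma_{a_p/p^k}$.
Hence $\gamma$ has period $D=\prod_{p^k\parallel q}p^{\lceil k/2\rceil}$, and
both sums modulo $D$ factor over the primes dividing $q$.

By Proposition \ref{prop:local}, a factor of the first sum is positive when $p$
is odd, and has the form $1+iy$ with $-1<y<1$ when $p=2$. So the product lies in
$\Sigma$. Each factor of the second sum is less than $2$, so that product is at
most $\tau(q)$.
\end{proof}

\section{One estimate for all arcs}
\label{sec:arcs}

We first approximate the square of the theta sum near an arbitrary rational.

\begin{lemma}\label{lem:theta}
Let $b/r$ be a reduced fraction with $r\ge1$, let $\eta\in\R$, and put
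$z=1-2i\eta H^4$. Then
\[
  \Bigl|\vartheta\Bigl(\frac br+\eta\Bigr)^2-\frac{g(b/r)^2}{z}\Bigr|
  \le\frac4{H^2}+\frac{2r|z|}{H^4}.
\]
\end{lemma}

\begin{proof}
Applying \eqref{eq:poisson} with $h(x)=e(bx^2/r)$ and
$f(x)=e^{-\pi zx^2/H^4}$, we obtain
\begin{equation}\label{eq:transform}
  \vartheta\Bigl(\frac br+\eta\Bigr)
  =z^{-1/2}\sum_{\ell\in\Z}g_\ell\exp\Bigl(-\frac{\pi\ell^2H^4}{r^2z}\Bigr),
  \qquad
  g_\ell=\frac1r\sum_{c\bmod r}e\Bigl(\frac{bc^2+\ell c}r\Bigr).
\end{equation}
Here $g_0=g(b/r)$. Expanding $|g_\ell|^2$ in terms of the difference $n$ of the
two variables gives
\[
  |g_\ell|^2
  \le\frac1{r^2}\sum_{n\bmod r}\Bigl|\sum_{c\bmod r}e(2bnc/r)\Bigr|
  \le\frac2r,
\]
because $r\mid2bn$ for at most two classes $n$.

Put $L=(2/(r|z|))^{1/2}$ and $K=r|z|/H^2$. As $\Re(1/z)=|z|^{-2}$, the term of
index $\ell$ in \eqref{eq:transform}, including the factor $z^{-1/2}$, has
modulus at most $Le^{-\pi\ell^2/K^2}$. Moreover,
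\[
  \sum_{\ell\ne0}e^{-\pi\ell^2/K^2}\le\int_\R e^{-\pi u^2/K^2}\,du=K.
\]
Thus $\vartheta(b/r+\eta)=M+E$, where $M=z^{-1/2}g(b/r)$, $|M|\le L$ and
$|E|\le LK$. It follows that
\[
  |(M+E)^2-M^2|\le L^2(2K+K^2)=\frac4{H^2}+\frac{2r|z|}{H^4}.\qedhere
\]
\end{proof}

The better exponent comes from the last line, where we keep the factor $L$ in
the cross term instead of using $|M|\le1$. We now sum over $v$. For $t\in\R$,
let
\[
  W(t)=\int_0^H\frac{du}{1-itu^2}.
\]

\begin{proposition}\label{prop:asymptotic}
Let $\theta=a/q+\beta$, where $(a,q)=1$, $1\le q\le H^3$ and
$|\beta|\le1/(qH^3)$. Then
\[
  |\cB_H(\theta)-C_q(a)W(2\beta H^4)|\le10+3\tau(q).
\]
\end{proposition}

\begin{proof}
Put $t=2\beta H^4$ and $\phi(u)=(1-itu^2)^{-1}$. For $v\in[H]$, apply Lemma
\ref{lem:theta} with $b/r=av^2/q$ in lowest terms and $\eta=\beta v^2$. Then
$z=1-itv^2$ and
\[
  r|z|\le q+2q|\beta|H^6\le3H^3,
\]
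so the error is at most $10/H$. Summing over $v$ gives
\begin{equation}\label{eq:v-sum}
  \Bigl|\cB_H(\theta)-\sum_{v=1}^H\gamma(v)\phi(v)\Bigr|\le10.
\end{equation}

We have $|\phi|\le1$ and
\[
  \int_0^H|\phi'(u)|\,du=\int_0^H\frac{2|t|u}{1+t^2u^4}\,du\le\frac\pi2.
\]
Let $D$ be as in Corollary \ref{cor:complete}, and fix a class $c$ modulo $D$.
Whatever the size of $D$, the number of integers in $(0,u]$ that lie in this
class is $u/D+R(u)$ with $|R(u)|\le1$. By partial summation,
\[
  \Bigl|\sum_{\substack{v\in[H]\\ v\equiv c\bmod D}}\phi(v)-\frac{W(t)}D\Bigr|
  =\Bigl|R(H)\phi(H)-\int_0^HR(u)\phi'(u)\,du\Bigr|\le3.
\]
Multiplying by $\gamma(c)$ and summing over $c$, we find that
\[
  \Bigl|\sum_{v=1}^H\gamma(v)\phi(v)-C_q(a)W(t)\Bigr|
  \le3\sum_{c\bmod D}|\gamma(c)|\le3\tau(q).
\]
Together with \eqref{eq:v-sum}, this proves the proposition.
\end{proof}

\section{Finishing the argument}
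\label{sec:finish}

\begin{proof}[Proof of Theorem \ref{thm:H}]
We first check that $W(t)\in\Sigma$. This is clear for $t=0$. For $t\ne0$,
\[
  \Re W(t)-|\Im W(t)|
  =\int_0^H\frac{1-|t|u^2}{1+t^2u^4}\,du
  =\frac1{\sqrt{|t|}}\int_0^{H\sqrt{|t|}}\frac{1-s^2}{1+s^4}\,ds.
\]
The last integrand is positive on $(0,1)$ and negative on $(1,\infty)$. The
substitution $s\mapsto1/s$ shows that its integrals over these two intervals
cancel. Its integral over any interval $[0,T]$ is therefore nonnegative, and so
$W(t)\in\Sigma$.

By Dirichlet's theorem, every real $\theta$ can be written in the form required
by Proposition \ref{prop:asymptotic}. Corollary \ref{cor:complete} gives
$C_q(a)\in\Sigma$, so $\Re\bigl(C_q(a)W(2\beta H^4)\bigr)\ge0$ by
\eqref{eq:sector}. Hence
\[
  \Re\cB_H(\theta)\ge-10-3\tau(q)\ge-13\tau(q)
\]
for some $q\le H^3$.
\end{proof}

\appendix
\section{Proof of the S\'ark\"ozy-type theorem}

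\begin{proof}[Proof of Corollary \ref{cor:sarkozy}]
Take the coefficients $c_d$ from Theorem \ref{thm:main}, and put
\[
  \delta=C_\eps N^{-1/6+\eps},\qquad
  T(\theta)=\delta+\Re\sum_{d\in S_N}c_d\,e(d\theta),\qquad
  f(\theta)=\sum_{a\in A}e(a\theta).
\]
Then $T\ge0$ and $T(0)\ge1$. For $a,a'\in A$ and $d\in S_N$, the integer
$a-a'+d$ is nonzero and has absolute value less than $2N$, so it is not
divisible by $2N$. By orthogonality,
\[
  \delta|A|=\frac1{2N}\sum_{j\bmod2N}
  T\Bigl(\frac j{2N}\Bigr)\Bigl|f\Bigl(\frac j{2N}\Bigr)\Bigr|^2
  \ge\frac{|A|^2}{2N},
\]
where we kept only the term $j=0$. Thus $|A|\le2N\delta\ll_\eps N^{5/6+\eps}$.
\end{proof}

\end{document}
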